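\documentclass{amsart}

\usepackage[margin=95pt]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

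\title{Equidistribution for Norm-Form Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A norm-form equation with right-hand side $m$ splits into equations with right-hand side $\pm1$, one on each of a sparse family of lattices indexed by the ideals of norm $m$. For a full module, these lattices are confined to finitely many compact torus orbits. We prove that they equidistribute in the whole space of lattices, for almost every individual $m$, precisely when the module has no irrational multiplier. This holds in any number of variables and over any number field, with an effective rate. As an application, we determine the limiting distribution of the number of solutions of a norm-form inequality in an ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n$, and let $\alpha=(\alpha_1,\ldots,\alpha_k)$ be a row vector of $k\ge2$ integers of $K$ that are linearly independent over $\QQ$. They span a $\ZZ$-module $\MM$, and for each positive integer $m$ they give a norm-form equation
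\begin{equation}\label{normform}
F(x):=N_{K/\QQ}(x_1\alpha_1+\cdots+x_k\alpha_k)=\pm m,\qquad x\in\ZZ^k.
\end{equation}
For fixed $m$, the structure of the solution set was found by Schmidt \cite{schmidt1972} in 1972, by an ineffective method. Vojta \cite{vojta} gave an effective treatment of three variables over totally complex Galois fields, and Bajpai \cite{bajpai} reached further classes in up to five variables; see also \cite{bajbug}. Very recent preprints \cite{openai}, \cite{baccetti} give computable bounds for the unit equations, in any number of terms, to which \eqref{normform} reduces. We shall not use these.

Much less is known about the way in which \eqref{normform} varies with $m$. The right-hand side enters through a reduction going back to Lagrange (see \cite{bomsch} for $k=2$). If $x$ is a solution, then $\alpha x$ generates an ideal $\fq$ of norm $m$, so $x$ lies in the lattice
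\[
\Lambda_\fq=\{x\in\ZZ^k:\ \alpha x\in\fq\}.
\]
On this lattice $F/m$ is an integral form, and we must solve $F/m=\pm1$. The purpose of this paper is to determine how the lattices $\Lambda_\fq$ are distributed, our main concern being $k\ge3$.

Write $d(\fq)$ for the index of $\Lambda_\fq$ in $\ZZ^k$, and $r(m)$ for the number of ideals of norm $m$. We call $m$ an \emph{ideal norm} if $r(m)>0$. Let $X=\SL_k(\RR)/\SL_k(\ZZ)$ be the space of lattices of covolume one, with its invariant probability measure $\mu$, and let $[\Lambda]\in X$ be the rescaling of a lattice $\Lambda$. The numbers $\lambda\in K$ with $\lambda\MM\subseteq\QQ\MM$ form a field, the \emph{multiplier field} of $\MM$. We say that $\MM$ is \emph{primitive} if this field is $\QQ$. Our main result is

\begin{theorem}\label{main}
Suppose that $\MM$ is primitive. There is a set $\mathcal N$, of relative density one among the ideal norms, such that
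\[
\frac1{r(m)}\sum_{N\fq=m}\varphi([\Lambda_\fq])\longrightarrow\int_X\varphi\,d\mu\qquad(m\to\infty,\ m\in\mathcal N)
\]
for every bounded continuous function $\varphi$ on $X$. The lattices $[\Lambda_\fq]$ with $N\fq\le Q$ also equidistribute in $X$ as $Q\to\infty$.

If $\MM$ is not primitive, then all the lattices $[\Lambda_\fq]$ lie in one closed subset of $X$ of measure zero.
\end{theorem}

No hypothesis is made on the signature or the Galois group of $K$, and $F$ may be degenerate in Schmidt's sense. The degree of the multiplier field divides both $k$ and $n$, so $\MM$ is primitive whenever these are coprime. This covers the sextic forms in five variables of \cite{bajpai}, and the form $N(x+y\sqrt2+z\sqrt3)$. The module spanned by $1,\xi,\ldots,\xi^{k-1}$ is primitive whenever $k<\deg\xi$. Indeed, a multiplier is a polynomial in $\xi$ of some degree $e<k$, and if $e\ge1$ its product with $\xi^{k-e}$ lies outside $\QQ\MM$.

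Theorem \ref{main} follows from a quantitative statement. For a function $\psi$ on a space with an action of $\SL_k(\RR)$, let $\Lip(\psi)$ be the least constant such that $|\psi(vy)-\psi(y)|\le\Lip(\psi)\lVert v-1\rVert$ for all $y$ and all $v\in\SL_k(\RR)$. Let $w(m)$ be either $1$ or $1/r(m)$, the latter being read as $0$ when $r(m)=0$. We prove

\begin{theorem}\label{quant}
Suppose that $\MM$ is primitive, put $c=1/(20k^2\,n!)$, and let $Q\ge3$. Let $\psi:X\to\CC$ have mean zero, with $|\psi|\le1$ and $\Lip(\psi)\le\exp((\log Q)^c)$. Then for every multiplicative function $f$ on ideals with $|f|\le1$,
\[
\sum_{m\le Q}w(m)\Big|\sum_{N\fq=m}f(\fq)\psi([\Lambda_\fq])\Big|\ll(\log Q)^{-c}\sum_{m\le Q}w(m)r(m).
\]
The implied constant is effective and depends only on $K$ and $\alpha$.
\end{theorem}

For example, $f$ may be the M\"obius function, or a character of a ray class group.

Finally, we return to the values of $F$. By Minkowski's theorem, $\Lambda_\fq$ always contains a non-zero $x$ with $|F(x)|\ll d(\fq)^{n/k}$. For a full module this is the finiteness of the class number. For a primitive module, we can say exactly how often each constant in this bound is attained.

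\begin{theorem}\label{limitlaw}
Suppose that $\MM$ is primitive, and let $t>0$. The region $\mathcal R_t=\{x\in\RR^k:|F(x)|\le t\}$ has finite volume. For each integer $j\ge0$, the ideals $\fq$ for which
\[
0<|F(x)|\le t\,d(\fq)^{n/k}
\]
has exactly $j$ solutions $x\in\Lambda_\fq$ have a natural density. This density is the $\mu$-measure of the set of lattices having exactly $j$ non-zero points in $\mathcal R_t$.
\end{theorem}

By Siegel's mean value theorem, the ideals admitting a solution have density $O(t^{k/n})$. Thus Minkowski's bound gives the true order of magnitude for almost all ideals.

The family of \emph{all} sublattices of index $m$ equidistributes by the theory of Hecke operators \cite{cou}. That family has at least $m^{k-1}$ members, while ours has $m^{o(1)}$. When $k=n-1$, the average over $\fq$ is closely related to the distribution of lattices orthogonal to integer vectors \cite{schmidt1998}, and Welsh \cite{welsh2} has proved an equidistribution theorem of this kind for affine lattices arising from cubic congruences; see also \cite{welsh1}. For $3\le k\le n-2$ we know of no earlier case of Theorem \ref{main}. The closest results in arbitrary degree are Hooley's theorem \cite{hooley} on the roots of a polynomial congruence, and its extension to almost all individual moduli by Kowalski and Soundararajan \cite{ks}. These concern points on a torus and hold equally for full modules, so they do not detect the dichotomy in Theorem \ref{main}.

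The proof rests on the following observation. If $\fp$ has prime norm $p$, then $\Lambda_{\fa\fp}$ is one of the sublattices of index $p$ in $\Lambda_\fa$. Which one it is depends on the reduction modulo $\fp$ of $\alpha g_\fa$, where $g_\fa$ is a reduced basis of $\Lambda_\fa$. A larger sieve shows that this vector cannot fall into a small set of classes for many $\fp$, unless it lies on a certain hypersurface of very high degree. This step is in the spirit of Gallagher \cite{gallagher}, Helfgott--Venkatesh \cite{hv} and Walsh \cite{walsh}. The heart of the paper is Section \ref{escape}, where we show that the bases $g_\fa$ avoid such hypersurfaces. It follows that our lattices avoid sets of very small measure, and a concentration inequality turns this into equidistribution. The use of prime factors in prescribed ranges follows \cite{mr}, and Hoeffding's inequality plays a similar part in \cite{tao}.

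\section{Preliminaries}\label{prelim}

Ideals are non-zero ideals of $\OO_K$, and $\tau$ counts ideal divisors. We regard $K$ as a subfield of $\CC$. We write $|\cdot|$ for the Euclidean norm and $\lVert\cdot\rVert$ for the operator norm. Implied constants may depend on $K$ and $\alpha$, and on parameters named $A$, $\varepsilon$ or $t$.

Since $\ZZ^k/\Lambda_\fq$ embeds in $\OO_K/\fq$, the index $d(\fq)$ divides $N\fq$. If $\fa$ and $\fb$ have coprime norms, then $\Lambda_{\fa\fb}=\Lambda_\fa\cap\Lambda_\fb$ and $d(\fa\fb)=d(\fa)d(\fb)$. If $\fp$ has prime norm $p$ and $\fp\nmid\alpha_1$, then $d(\fp)=p$. Moreover, an ideal with $d(\fq)=d$ divides $d\alpha_1$, and $\tau(d\OO_K)$ is at most the $n$th power of the number of divisors of $d$. Hence, for $T\ge2$,
\begin{equation}\label{indexcount}
\#\{\fq:d(\fq)\le T\}\ll T(\log T)^{O(1)},\qquad\sum_{d(\fq)\le T}\frac{\tau(\fq)^A}{d(\fq)}\ll(\log T)^{O(1)}.
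\end{equation}
Our first lemma does not require $\MM$ to be primitive.

\begin{lemma}\label{divisors}
Let $T\ge2$, and let $\mathcal B\subset\RR^k$ be a symmetric convex body on which $|F|\le T$. Every lattice $\Lambda\subseteq\ZZ^k$ of finite index satisfies
\begin{equation}\label{points}
\#(\Lambda\cap\mathcal B)\ll\frac{\vol\mathcal B}{\det\Lambda}+T^{(k-1)/n}.
\end{equation}
The number of $\fq$ for which $\Lambda_\fq$ has a non-zero point in $\mathcal B$ is
\[
\ll(\vol\mathcal B)(\log T)^{O(1)}+T^{(k-1/2)/n}.
\]
\end{lemma}

\begin{proof}
Since $|F|\ge1$ at non-zero integer points, distinct integer points are at least $T^{-1/n}$ apart in the norm with unit ball $\mathcal B$. A proper subspace therefore contains $O(T^{(k-1)/n})$ integer points of $\mathcal B$. If instead $\Lambda\cap\mathcal B$ spans $\RR^k$, it has $O(\vol\mathcal B/\det\Lambda)$ elements by Minkowski's second theorem. This proves \eqref{points}.

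For the second claim we follow Landreau \cite{landreau}. Take the prime factorization of an ideal $\fa$ with $N\fa\le T$, and repeatedly merge two factors whose product has norm at most $T^{1/(4n)}$. At the end, at most one factor has norm at most $T^{1/(8n)}$, so there are at most $8n+1$ factors. Each is prime or has norm at most $T^{1/(4n)}$. Thus
\[
\tau(\fa)\ll\sum_{\fd\mid\fa,\ N\fd\le T^{1/(4n)}}\tau(\fd)^{8n+1}.
\]
Take $\fa=(\alpha x)$ and sum over the non-zero integer points $x\in\mathcal B$. The claim follows from \eqref{points}, applied to each $\Lambda_\fd$, and \eqref{indexcount}.
\end{proof}

\subsection{Regular and Typical Ideals}

From now on $Q$ is large, and we set
\[
L=\log Q,\qquad J=3k^2+7,\qquad\theta=\frac1{J+1},\qquad R_j=\exp(L^{j\theta})\quad(1\le j\le J).
\]
Any fixed power of $L$ is $o(R_1)$, any fixed power of $R_j$ is $o(R_{j+1})$, and $R_J=Q^{o(1)}$. When counting ideals of norm at most $Q'$, we call a set \emph{negligible} if it has $O(Q'L^{-A})$ elements for every $A$.

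For each $\fq$, choose an integer matrix $g_\fq$ of determinant $d(\fq)$ whose columns are a basis of $\Lambda_\fq$, and put $u_\fq=d(\fq)^{-1/k}g_\fq$. We make the choice so that
\[
\lVert u_\fq\rVert\le R_1,\qquad\lVert u_\fq^{-1}\rVert\le R_1
\]
whenever this is possible, and in that case we call $\fq$ \emph{regular}.

\begin{lemma}\label{regular}
If $Q^{1/2}\le Q'\le Q$, the irregular ideals of norm at most $Q'$ form a negligible set.
\end{lemma}

\begin{proof}
Put $\lambda=R_1^{-1/k^2}$. If $[\Lambda_\fq]$ has no non-zero vector shorter than $\lambda$, it has a basis of vectors of length $O(\lambda^{1-k})$. As $\lVert u^{-1}\rVert\le\lVert u\rVert^{k-1}$ for $u\in\SL_k(\RR)$, the ideal $\fq$ is then regular. Now apply Lemma \ref{divisors} to the ball of radius $\lambda Q'^{1/k}$, with $T\asymp Q'^{n/k}$.
\end{proof}

Call an integer \emph{$j$-typical} if it has a prime factor in $(R_i,R_{i+1}]$ for every $j\le i<J$, and is not divisible by the square of any prime $p>R_1$. An ideal is $j$-typical if its norm is. For such an ideal $\fq$, each prime $p>R_1$ dividing $N\fq$ gives a factorization $\fq=\fa\fp$ with $N\fp=p$ and $p\nmid N\fa$.

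\subsection{Hecke Operators}\label{hecke}

Let $N$ be squarefree, and choose $e_\ell\in\{1,2\}$ for each prime $\ell\mid N$. A \emph{marked lattice} of level $N$ is a lattice $\Lambda\in X$ together with, for each $\ell\mid N$, an ordered list of $e_\ell$ distinct sublattices of index $\ell$. We call these sublattices the \emph{marks}. Let $Y$ be the space of marked lattices.

The map $\SL_k(\ZZ)\to\SL_k(\ZZ/N)$ is onto, and $\SL_k(\FF_\ell)$ is doubly transitive on hyperplanes. So $Y$ is a congruence quotient of $\SL_k(\RR)$, and covers $X$ with degree at most $N^{2k}$. Under its invariant probability measure, again written $\mu$, the marks at different primes are uniform and independent once $\Lambda$ is given.

Let $y\in Y$, and let $\Lambda'$ be a sublattice of its underlying lattice with index prime to $N$. We write $y|\Lambda'\in Y$ for the point obtained by intersecting the lattice and its marks with $\Lambda'$, and rescaling. This commutes with the action of $\SL_k(\RR)$. For a prime $p\nmid N$, let $\mathsf T_p\Psi(y)$ be the average of $\Psi(y|\Lambda')$ over all $\Lambda'$ of index $p$. The operator $\mathsf T_p$ preserves integrals, and we shall need the following standard bound for it.

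\begin{theorem}[Gelbart--Jacquet, Oh]\label{gap}
For $\Psi\in L^2(Y)$ and $p\nmid N$ we have
\[
\Big\lVert\mathsf T_p\Psi-\int_Y\Psi\,d\mu\Big\rVert_2\ll p^{-1/4}\lVert\Psi\rVert_2,
\]
with a constant independent of $N$.
\end{theorem}

For $k=2$, the space $Y$ is isomorphic to some $\SL_2(\RR)/\Gamma_0(N')$, and this is the bound for Hecke eigenvalues from \cite{gj}. For $k\ge3$, the operator $\mathsf T_p^*\mathsf T_p$ differs by $O(1/p)$ from the averaging operator attached to $a=\mathrm{diag}(p,1,\ldots,1,p^{-1})$. As in \cite{cou}, functions of mean zero give spherical vectors in a unitary representation of $\SL_k(\QQ_p)$ with no invariant vector. In any such representation, the matrix coefficients of $a$ between spherical unit vectors are $O(1/p)$, by \cite[Theorem 1.1]{oh}.

\section{Escape from Hypersurfaces}\label{escape}

In this section $\MM$ is primitive. We shall show that few of the matrices $g_\fq$ lie on any hypersurface of degree at most $R_7$. If many did, some subvariety would be preserved by many of the changes of basis between the lattices $\Lambda_{\fa\fp}$ with $\fa$ fixed. We begin by showing that these generate a large group.

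\subsection{Changes of Basis}

Put $\kappa=1/(2k^3)$.

\begin{lemma}\label{generation}
Let $P$ be sufficiently large. Let $\beta=\alpha g$ for a non-singular integer matrix $g$, and suppose that all conjugates of the entries of $\beta$ have modulus at most $\exp(P^\kappa)$. Let $\mathcal P$ be a set of at least $P^{1-\kappa}$ prime ideals whose norms are distinct primes in $(P,2P]$. Suppose that for each $\fp\in\mathcal P$ we have an integer matrix $h_\fp$ with
\[
\det h_\fp=N\fp,\qquad\lVert h_\fp\rVert\le P^{1/k+\kappa},\qquad\beta h_\fp\equiv0\pmod\fp.
\]
Then the only connected algebraic subgroup of $\GL_k(\CC)$ containing all the $h_\fp h_{\fp'}^{-1}$ is $\GL_k(\CC)$.
\end{lemma}

\begin{proof}
Fix $\fp_0\in\mathcal P$, and let $\Gamma$ be generated by the matrices $\gamma_\fp=h_\fp h_{\fp_0}^{-1}$. We repeatedly use the following consequence of taking norms.
\begin{itemize}
\item[$(*)$] A non-zero integer of $K$ whose conjugates have modulus at most $\exp(O(P^\kappa))$ has $O(P^\kappa)$ prime divisors.
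\end{itemize}
In particular, $(*)$ applies to $\beta z$ for any non-zero $z\in\ZZ^k$ of length $P^{O(1)}$.

\emph{Step 1: $\Gamma$ acts irreducibly on $\QQ^k$.} Suppose that $\Gamma$ preserves a non-zero proper subspace $W$. Then $W'=h_\fp^{-1}W$ is independent of $\fp$, and $h_\fp$ induces injections
\[
W'\cap\ZZ^k\longrightarrow W\cap\ZZ^k,\qquad\ZZ^k/(W'\cap\ZZ^k)\longrightarrow\ZZ^k/(W\cap\ZZ^k).
\]
The indices of their images have product $N\fp$, which is prime, so one of the two maps is an isomorphism.

Suppose that the first is an isomorphism for at least half of the primes. Let $z_0$ be a shortest non-zero vector of $W'\cap\ZZ^k$. Since $\lVert h_\fp\rVert\lVert h_\fp^{-1}\rVert\le\lVert h_\fp\rVert^k/N\fp\le P^{k\kappa}$, the length of $h_\fp z_0$ is at most $P^{k\kappa}$ times the minimal length in $W\cap\ZZ^k$. By packing, there are $O(P^{k^2\kappa})$ such vectors. Thus $h_\fp z_0$ is constant on a set $\mathcal P'\subseteq\mathcal P$ with
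\begin{equation}\label{popular}
\#\mathcal P'\gg P^{1-(k^2+1)\kappa}.
\end{equation}
The equations $(h_\fp-h_{\fp'})z=0$, for $\fp,\fp'\in\mathcal P'$, have a non-zero common solution. By Cramer's rule, they have an integer one $z$ of length $P^{O(1)}$. The number $\beta h_\fp z$ is independent of $\fp\in\mathcal P'$ and lies in all of these primes, contradicting $(*)$.

Otherwise, the second map is an isomorphism for at least half of the primes. Dually, $h_\fp$ then carries the integer row vectors annihilating $W$ onto those annihilating $W'$. The same packing argument gives a non-zero row vector $\zeta$ such that $\zeta h_\fp$ is constant on a set $\mathcal P'$ satisfying \eqref{popular}. The first columns of these $h_\fp$ lie in one affine hyperplane, and so take $O(P^{(k-1)(1/k+\kappa)})$ values. By $(*)$, each value occurs $O(P^\kappa)$ times. Hence $\#\mathcal P'\ll P^{1-1/k+k\kappa}$. This contradicts \eqref{popular}, because $(k^2+k+1)\kappa<1/k$.

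\emph{Step 2: $\Gamma$ spans $M_k(\QQ)$.} By Step 1 and the density theorem, it suffices to show that only scalar matrices commute with $\Gamma$. If not, Cramer's rule gives a non-scalar integer matrix $C$ of norm $P^{O(1)}$ commuting with every $\gamma_\fp$. Let $\fp\ne\fp_0$ have norm $p$. The matrix $\gamma_\fp$ is $p$-integral and its determinant has valuation one, so its left kernel modulo $p$ is a line. This line contains the reductions modulo $\fp$ of both $\beta$ and $\beta C$. So the $2\times2$ minors formed from these two rows lie in every such $\fp$, and vanish by $(*)$. Thus $\beta C=\lambda\beta$ for some $\lambda\in K$, which is a multiplier of $\MM$. Primitivity gives $\lambda\in\QQ$, and so $C$ is scalar after all.

\emph{Step 3: an element with one distinguished eigenvalue.} Choose a basis $\gamma_1,\ldots,\gamma_{k^2}$ of $M_k(\QQ)$ consisting of products of at most $k^2$ of the $\gamma_\fp$. The determinant of this basis is a non-zero rational number of height $P^{O(1)}$. Hence, for all but $O(1)$ of the $\fp\in\mathcal P$, the $\gamma_i$ lie in $\GL_k(\ZZ_p)$ and reduce to a basis of $M_k(\FF_p)$. Fix such a $\fp\ne\fp_0$. The adjugate of $\gamma_\fp$ is non-zero modulo $p$, so $\tr(\adj(\gamma_\fp)\gamma_i)$ is a $p$-adic unit for some $i$.

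Put $\gamma=\gamma_i^{-1}\gamma_\fp$. Its characteristic polynomial is $p$-integral, with constant term divisible by $p$ and with linear coefficient $\pm\tr\adj\gamma$ a unit. So exactly one eigenvalue has positive valuation, and the others are units. This eigenvalue therefore occurs in no multiplicative relation among the eigenvalues.

\emph{Step 4: conclusion.} Let $H\supseteq\Gamma$ be a connected algebraic group, with Lie algebra $\fh$. It contains the Zariski closure of the powers of the semisimple part of $\gamma$. In an eigenbasis, this closure is cut out by the multiplicative relations among the eigenvalues, so it contains every $\mathrm{diag}(z,1,\ldots,1)$. Thus $\fh$ contains an idempotent of rank one, say with image $V$ and kernel $U$.

Decomposing under the adjoint action of this idempotent gives $\fh=\fh_-\oplus\fh_0\oplus\fh_+$, where $\fh_-\subseteq\mathrm{Hom}(V,U)$, $\fh_+\subseteq\mathrm{Hom}(U,V)$, and $\fh_0$ preserves $U$ and $V$. The subspaces $V+\fh_-V$ and $\{z\in U:\fh_+z=0\}$ are stable under $\fh$. By Step 2 and connectedness, $\fh$ acts irreducibly on $\CC^k$, so these subspaces are $\CC^k$ and $0$. Hence $\fh_-=\mathrm{Hom}(V,U)$ and $\fh_+=\mathrm{Hom}(U,V)$. Together with the idempotent, these generate $M_k(\CC)$ as a Lie algebra.
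\end{proof}

\subsection{Induction on the Dimension}

The degree of a closed subset of an affine space will mean the sum of the degrees of its irreducible components. We use three standard facts \cite{heintz}. The degree of an intersection is at most the product of the degrees. An irreducible variety of degree $D$ is the zero set of polynomials of degree at most $D$. Finally, the zero set in $\CC^M$ of any family of polynomials of degree at most $D$ has at most $D^M$ components. The induction below is a relative of the escape from subvarieties in \cite{emo}.

\begin{lemma}\label{zariski}
Let $Z\subset M_k(\CC)$ be a hypersurface of degree at most $R_7$, and let $Q^{2/3}\le Q'\le Q$. The $7$-typical ideals $\fq$ with $N\fq\le Q'$ and $g_\fq\in Z$ form a negligible set, uniformly in $Z$.
\end{lemma}

\begin{proof}
We prove this for every closed set $Z$ of dimension at most $e$ and degree at most $R_j$, where $-1\le e<k^2$ and $j=7+3(k^2-1-e)$. If $e=-1$ then $Z$ is empty, so let $e\ge0$ and assume the result for $e-1$.

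Let $\mathcal H$ be the set of matrices $h_1^{-1}h_2$, where $h_1,h_2$ are non-singular integer matrices of norm at most $R_{j+2}$. Let $Z'$ be the union of the sets $Z_i\cap Z_ih$, taken over components $Z_i$ of $Z$ and those $h\in\mathcal H$ with $Z_ih\ne Z_i$. Then $\dim Z'<e$ and $\deg Z'\le R_j^2\,\#\mathcal H\le R_{j+3}$. So we may discard the ideals with $g_\fq\in Z'$.

Write each remaining ideal as $\fq=\fa\fp$, where $\fp$ has prime norm $p\in(R_{j+1},R_{j+2}]$ and $p\nmid N\fa$. By Lemma \ref{regular}, applied with $Q'$ and with each $Q'/p$, we may assume that $\fq$ and $\fa$ are regular. Put $\beta=\alpha g_\fa$ and $h_\fp=g_\fa^{-1}g_{\fa\fp}$. Then $h_\fp$ is an integer matrix, and
\[
\det h_\fp=p,\qquad\lVert h_\fp\rVert\le R_1^2p^{1/k},\qquad\beta h_\fp\equiv0\pmod\fp.
\]

Fix $\fa$, a component $Z_i$, and an interval $(P,2P]$ with $P\ge R_{j+1}$. Consider those remaining $\fp$ with $p\in(P,2P]$ and $g_{\fa\fp}\in Z_i$, supposing that there are any. For two of them, $h=h_{\fp'}^{-1}h_\fp$ lies in $\mathcal H$, and $g_{\fa\fp}=g_{\fa\fp'}h$ lies in $Z_i\cap Z_ih$. Since $g_{\fa\fp}\notin Z'$, the matrix $h$ belongs to
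\[
H=\{h\in\GL_k(\CC):Z_ih=Z_i\}.
\]
This group has dimension at most $e<k^2$, as $Z_i$ contains an invertible matrix. It is cut out in $\GL_k(\CC)$ by polynomials of degree at most $R_j$, so its identity component $H^\circ$ has index at most $R_j^{k^2}$.

Our primes therefore fall into at most $nR_j^{k^2}$ classes, in each of which the norms are distinct and the coset $h_\fp H^\circ$ is constant. Within a class, all the $h_\fp h_{\fp'}^{-1}$ lie in one conjugate of $H^\circ$. The size conditions of Lemma \ref{generation} hold, so each class has fewer than $P^{1-\kappa}$ members.

Summing over the components $Z_i$, we find $O(P^{1-\kappa/2})$ primes for each $\fa$ and $P$. There are $O(Q'/P)$ choices of $\fa$. Summing over dyadic $P$ leaves $O(Q'R_{j+1}^{-\kappa/2})$ ideals, which is negligible.
\end{proof}

\section{Equidistribution}

We continue to assume that $\MM$ is primitive, except where the contrary is stated.

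\subsection{A Larger Sieve}

In the next lemma we impose a multiplicity proportional to $1/p$ at each prime $p$, as happens in Salberger's global determinant method \cite{salberger}.

\begin{lemma}\label{sieve}
Let $0<\delta\le1$ and let $R\ge2$ be an integer. For each prime $p\le R$, let $\Xi_p\subseteq\PP^{k-1}(\FF_p)$ have at most $\delta p^{k-1}$ elements. There is a non-zero form $\Phi\in\ZZ[X_1,\ldots,X_k]$ of degree $R$ with the following property. Suppose that $\beta\in\OO_K^k$ satisfies $\Phi(\beta)\ne0$, and that all conjugates of its entries have modulus at most $B$, where $B\ge R$. Then
\[
\sum_\fp\frac{\log p}p\ll\delta^{1/k}\log B,
\]
where $\fp$ runs over the ideals of prime norm $p\le R$ such that $\beta\bmod\fp$ is non-zero and represents a point of $\Xi_p$.
\end{lemma}

\begin{proof}
Put $t_p=\lceil\delta^{-1/k}R/p\rceil$, so that $t_p\le2\delta^{-1/k}R/p$. Lift each $\xi\in\Xi_p$ to an integer vector with some coordinate $\xi_i=1$. Expand $\Phi(\xi+z)$ as a polynomial in the $k-1$ variables $z_j$ with $j\ne i$, taking $z_i=0$. We require its coefficients of degree less than $t_p$ to be divisible by $p^{t_p}$. There are at most $t_p^{k-1}$ of these coefficients. The forms satisfying all the requirements make up a lattice, the logarithm of whose index is at most
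\[
\sum_{p\le R}\delta p^{k-1}t_p^k\log p\ll R^k\log R.
\]
The space of forms has dimension $\gg R^{k-1}$. By Minkowski's theorem, our lattice contains a non-zero $\Phi$ with coefficients of size at most $\exp(O(R\log R))$.

By homogeneity, each prime $\fp$ in the sum satisfies $\fp^{t_p}\mid\Phi(\beta)$. Hence
\[
\delta^{-1/k}R\sum_\fp\frac{\log p}p\le\log|N_{K/\QQ}\Phi(\beta)|\ll R\log B.\qedhere
\]
\end{proof}

\subsection{Sets of Small Measure}

Let $y_*\in Y$ be a marked lattice of level $N$ whose underlying lattice is $\ZZ^k$. For $N\fq$ prime to $N$, put $y_\fq=y_*|\Lambda_\fq$. Set $\delta=\exp(-L^{\theta/4})$.

\begin{lemma}\label{small}
Suppose that $N\le R_4^2$ and $Q^{3/4}\le Q'\le Q$. Let $\Psi:Y\to\RR$ and $a\in\RR$ satisfy
\[
\Lip(\Psi)\le R_1^{1/2},\qquad\mu\{y:\Psi(y)>a\}\le\delta.
\]
Then the $5$-typical ideals $\fq$, of norm at most $Q'$ and prime to $N$, with $\Psi(y_\fq)>a+1/L$ form a negligible set. This is uniform in $N$, $y_*$, $\Psi$ and $a$.
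\end{lemma}

\begin{proof}
Write $\fq=\fa\fp$, where $\fp$ has prime norm $p\in(R_5,R_6]$ and $p\nmid N\fa$. Then $\fa$ is $7$-typical, and by Lemma \ref{regular} we may assume it is regular. We have $y_\fa=u_\fa y'$, where $y'$ is one of the at most $N^{2k}$ markings of $\ZZ^k$. Sort the ideals $\fa$ into $R_4^{O(1)}$ classes, so that within a class $y'$ is constant and the matrices $u_\fa$ are within $R_1^{-2}$ of one another.

Fix a class, and let $y_0=u_0y'$ be the point attached to one of its members. For $\xi\in\PP^{k-1}(\FF_p)$ put
\[
y_0(\xi)=y_0\,\big|\,u_0\{z\in\ZZ^k:\xi z\equiv0\bmod p\},
\]
and let $\Xi_p$ be the set of $\xi$ with $\Psi(y_0(\xi))>a+1/(2L)$. If $\fa$ is in the class, then $\xi=\alpha g_\fa\bmod\fp$ is non-zero and $y_{\fa\fp}=u_\fa u_0^{-1}y_0(\xi)$. Since $\lVert u_\fa u_0^{-1}-1\rVert\le1/R_1$, we see that
\begin{equation}\label{bad}
\Psi(y_{\fa\fp})>a+1/L\quad\Longrightarrow\quad\alpha g_\fa\bmod\fp\in\Xi_p.
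\end{equation}

We next show that $\Xi_p$ is small. Let $\chi$ be the indicator function of $\{\Psi>a\}$. If $\lVert v-1\rVert\le R_1^{-3}$, then $\chi(vy_0(\xi))=1$ for every $\xi\in\Xi_p$, so
\[
\mathsf T_p\chi(vy_0)\ge\frac{\#\Xi_p}{2p^{k-1}}.
\]
These points $vy_0$ have distinct images in $X$, since an integer matrix within $O(1/R_1)$ of the identity is the identity. They therefore fill a set of measure at least $R_4^{-O(1)}$. Theorem \ref{gap} now gives
\[
\frac{\#\Xi_p}{2p^{k-1}}\le\delta+p^{-1/4}R_4^{O(1)}\le2\delta.
\]

Apply Lemma \ref{sieve} with $4\delta$ and $R=\lceil R_6\rceil$, taking $\Xi_p$ empty outside $(R_5,R_6]$. We obtain one form for each class. Let $\Phi$ be their product. Then $g\mapsto\Phi(\alpha g)$ is a non-zero polynomial on $M_k(\CC)$ of degree at most $R_7$. By Lemma \ref{zariski}, applied with each $Q'/p$, we may assume that $\Phi(\alpha g_\fa)\ne0$.

For each such $\fa$, the primes $\fp$ on the right of \eqref{bad} satisfy $\sum1/p\ll\delta^{1/k}L$. So $O(\delta^{1/k}LQ'/N\fa)$ of them have $p\le Q'/N\fa$. Summing over $\fa$ gives $O(\delta^{1/k}L^2Q')$, which is negligible.
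\end{proof}

\subsection{Proof of Theorem \ref{quant}}

Let $\mathcal S$ be the set of primes in $(R_1,R_2]$ that split completely in $K$. Put $\rho=wr$, and
\[
W=\frac1L\exp\Big(\sum_{p\le Q}\frac{\rho(p)}p\Big),\qquad\eta=\sum_{p\in\mathcal S}\frac{\rho(p)}p.
\]
The Chebotarev density theorem gives $\eta\ge(\theta/n!)\log L-O(1)$. We also have $\sum_{m\le Q}\rho(m)\asymp QW$. For $\rho=r$ this follows from the ideal count and Mertens' theorem, and for the indicator function of the ideal norms it follows from Landau's method \cite[\S2]{serre}.

By \cite[Theorem 01]{ht}, any multiplicative function $h$ with $0\le h\le r$ satisfies
\begin{equation}\label{upper}
\sum_{m\le T}h(m)\ll\frac T{\log T}\exp\Big(\sum_{p\le T}\frac{h(p)}p\Big).
\end{equation}
Let $w_0(\fm)=w(N\fm)$ if $N\fm$ has no prime factor in $\mathcal S$, and let $w_0(\fm)=0$ otherwise. Putting $W_0=We^{-\eta}$, which is at least $1/L$, we deduce that
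\begin{equation}\label{mass}
\sum_{N\fm\le Q'}w_0(\fm)\ll Q'W_0\qquad(Q^{1/2}\le Q'\le Q).
\end{equation}
The next lemma extends Lemma \ref{small} from sets of very small measure to all non-negative functions.

\begin{lemma}\label{mean}
Let $y_*\in Y$ be a marking of $\ZZ^k$ whose level is at most $R_3$ and is composed of primes in $\mathcal S$. Let $\Theta:Y\to[0,1]$ satisfy $\Lip(\Theta)\le R_1^{1/2}$. Then, for $Q^{4/5}\le Q'\le Q$,
\[
\sum_{\substack{N\fm\le Q'\\ \fm\ 2\text{-typical}}}w_0(\fm)\Theta(y_\fm)\ll\Big(\int_Y\Theta\,d\mu+L^{-\theta/3}\Big)Q'W_0\log L.
\]
\end{lemma}

\begin{proof}
Write $\fm=\fl\fn$, where $\fl$ has prime norm $\ell\in(R_2,R_3]$ and $\ell\nmid N\fn$. Then $\fn$ is $5$-typical and $w_0(\fm)\le w_0(\fn)$. Put $b=\lfloor L^\theta\rfloor$. In each dyadic interval $(P,2P]$, group the primes $\fl$ into blocks of $b$ primes with distinct norms. Fewer than $nb$ primes are left over in each interval, and their multiples form a negligible set.

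Fix a block, and add to $y_*$ the mark $\Lambda_\fl$ for each of its members. This gives a point $y_*^+$ of a space $Y^+$ of level at most $R_3^{b+1}\le R_4^2$. A point $y^+\in Y^+$ consists of a point $y\in Y$ and one further mark $\Lambda^{(\ell)}$ for each $\ell$. Define
\[
\Psi(y^+)=\frac1b\sum_\ell\Theta(y|\Lambda^{(\ell)}).
\]
Then $\Lip(\Psi)\le R_1^{1/2}$, and $\Psi(y_\fn^+)=b^{-1}\sum_\fl\Theta(y_{\fl\fn})$ whenever $N\fn$ is prime to the level.

Given $y$, the summands of $\Psi$ are independent and have means $\mathsf T_\ell\Theta(y)$. By Theorem \ref{gap} and Chebyshev's inequality, the average of these means is at most $\int\Theta+b^{-1/3}$ outside a set of measure $O(bR_2^{-1/2})$. Hoeffding's inequality therefore gives
\[
\mu\Big\{\Psi>\int_Y\Theta\,d\mu+2b^{-1/3}\Big\}\le\exp(-2b^{1/3})+O(bR_2^{-1/2})\le\delta.
\]
The ideals $\fn$ whose norm is divisible by one of the $\ell$ form a negligible set. By Lemma \ref{small}, all but a negligible set of the remaining $\fn$ with $N\fn\le Q'/P$ and $w_0(\fn)\ne0$ satisfy $\Psi(y_\fn^+)\le\int\Theta+3b^{-1/3}$. By \eqref{mass}, the block contributes
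\[
\ll\frac bP\,Q'W_0\Big(\int_Y\Theta\,d\mu+b^{-1/3}\Big).
\]
The sum of $b/P$ over all blocks is $O(\log L)$.
\end{proof}

We can now prove Theorem \ref{quant}. The contribution of a single $m$ is at most $\rho(m)$. The ideals whose norm is divisible by $p^2$ for some $p>R_1$ number $O(Q/R_1)$. Since $\rho(p)\ge r(p)/n$, the bound \eqref{upper} shows that the integers with no prime factor in a given $(R_i,R_{i+1}]$ contribute $O(QWL^{-\theta/n})$. We may therefore assume that $m$ is $2$-typical.

Let $s$ be the product of the primes of $\mathcal S$ dividing $m$, and let $\omega(s)$ be their number. If $s>R_3$, each ideal of norm $m$ has at least $2^{L^\theta}$ divisors. Such ideals form a negligible set, so we may assume $s\le R_3$.

Let $p\in\mathcal S$, and call a pair of primes $\fp,\fp'$ above $p$ \emph{separated} if $\Lambda_\fp\ne\Lambda_{\fp'}$. After choosing a prime above $p$ in the normal closure, the primes $\fp$ correspond to the $n$ conjugates of the vector $\alpha$. As $p$ is large, a pair is separated exactly when the corresponding conjugates are not proportional. The conjugates span $\CC^k$ and are permuted transitively. So every $\fp$ belongs to the same positive number of separated pairs.

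Choose an ordered separated pair above each $p\mid s$. This gives a marking $y_*$ of $\ZZ^k$ of level $s$, with two marks at each prime. For $\iota\in\{1,2\}^{\omega(s)}$, let $\fs_\iota$ be the product of the primes selected by $\iota$. For $y\in Y$, let $y^\iota\in X$ be the rescaled intersection of the marks selected by $\iota$. Thus $y_\fm^\iota=[\Lambda_{\fs_\iota\fm}]$. Put
\[
\Theta(y)=\Big|2^{-\omega(s)}\sum_\iota f(\fs_\iota)\psi(y^\iota)\Big|.
\]
Writing $\mathbb E$ for the average over the choices of pairs, we have
\begin{equation}\label{cube}
w(m)\Big|\sum_{N\fq=m}f(\fq)\psi([\Lambda_\fq])\Big|\le\rho(s)\,\mathbb E\sum_{N\fm=m/s}w_0(\fm)\Theta(y_\fm).
\end{equation}

To bound the mean of $\Theta$, suppose that $\iota$ and $\iota'$ differ at $p$. Forgetting the marks at $p$ gives a space $Y'$, on which $\iota$ and $\iota'$ define functions $\Psi(y)=\psi(y^\iota)$ and $\Psi'(y)=\psi(y^{\iota'})$ of mean zero. Averaging over pairs of distinct sublattices of index $p$ differs by $O(1/p)$ from averaging over all pairs. Hence, by Theorem \ref{gap},
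\[
\int_Y\psi(y^\iota)\overline{\psi(y^{\iota'})}\,d\mu=\int_{Y'}\mathsf T_p\Psi\cdot\overline{\mathsf T_p\Psi'}\,d\mu+O(1/p)\ll R_1^{-1/2}.
\]
It follows that $\int\Theta^2\ll2^{-\omega(s)}+R_1^{-1/2}$.

Since $\Lip(\Theta)\le\Lip(\psi)\le R_1^{1/2}$, we may apply Lemma \ref{mean} with $Q'=Q/s$. The sum of \eqref{cube} over the remaining $m$ is then
\[
\ll QW_0\log L\sum_s\frac{\rho(s)}s\big(2^{-\omega(s)/2}+L^{-\theta/3}\big)\ll QW\big(e^{-(1-2^{-1/2})\eta}+L^{-\theta/3}\big)\log L,
\]
where $s$ runs over squarefree products of primes in $\mathcal S$. As $1-2^{-1/2}>1/4$ and $c\le\theta/(4\,n!)$, this is $O(QWL^{-c})$. Every constant that has appeared is effective, and Theorem \ref{quant} is proved.

\subsection{Proof of Theorem \ref{main}}

Let $\varphi_1,\varphi_2,\ldots$ be non-zero smooth functions of compact support that are uniformly dense in $C_c(X)$. Put $\psi_i=(\varphi_i-\int\varphi_i)/(2\sup|\varphi_i|)$, and
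\[
\Delta(m)=\sum_{i\ge1}2^{-i}\Big|\frac1{r(m)}\sum_{N\fq=m}\psi_i([\Lambda_\fq])\Big|.
\]
By Theorem \ref{quant} with $w=1/r$ and $f=1$, the mean of $\Delta$ over the ideal norms up to $Q$ tends to zero. So $\Delta(m)\to0$ along a set $\mathcal N$ of relative density one. This proves the first assertion for functions of compact support. It extends to bounded continuous functions because $\mu$ is a probability measure. The second assertion follows from Theorem \ref{quant} with $w=1$.

If $\MM$ is not primitive, choose an irrational $\lambda\in\OO_K$ with $\lambda\MM\subseteq\MM$. Then $\lambda\alpha=\alpha C$ for a non-scalar integer matrix $C$, and $C\Lambda_\fq\subseteq\Lambda_\fq$ for every $\fq$. A lattice $u\ZZ^k$ is stable under $C$ exactly when $u^{-1}Cu$ is integral. This condition is closed, and confines $u$ to countably many proper subvarieties of $\SL_k(\RR)$. This completes the proof.

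\section{Norm-Form Inequalities}

Theorem \ref{limitlaw} does not follow at once from equidistribution, because $\mathcal R_t$ is in general unbounded. We must show that few of our lattices meet it far from the origin. We do this by covering $\mathcal R_t$ with boxes, as in the work of Thunder \cite{thunder}.

\subsection{The Conjugate Linear Forms}

In this subsection, $\MM$ is any module of rank $k\ge1$ in $\OO_K$, and $K_0$ is its multiplier field. Let $\alpha^{(1)},\ldots,\alpha^{(n)}$ be the conjugates of $\alpha$. By a \emph{fibre}, we mean the set of indices of all embeddings of $K$ that extend a given embedding of $K_0$. We call positive numbers $A_1,\ldots,A_n$ \emph{balanced} if their products over the various fibres agree up to a bounded factor. This is no condition when $\MM$ is primitive.

\begin{lemma}\label{boxes}
If $A_1,\ldots,A_n$ are balanced, there are linearly independent conjugates $\alpha^{(i_1)},\ldots,\alpha^{(i_k)}$ such that
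\begin{equation}\label{greedy}
A_{i_1}\cdots A_{i_k}\ll(A_1\cdots A_n)^{k/n}\Big(\frac{\min A_i}{\max A_i}\Big)^{1/n}.
\end{equation}
The same bound holds for the volume of the box $\{x\in\RR^k:|\alpha^{(i)}x|\le A_i\text{ for all }i\}$.
\end{lemma}

\begin{proof}
For a set $I$ of indices, put
\[
e(I)=\dim\operatorname{span}\{\alpha^{(i)}:i\in I\}-\frac kn\,\#I.
\]
This function is submodular and Galois-invariant, and vanishes on the empty set and the full set. The sets minimizing it are closed under unions and intersections. The union of all of them is Galois-stable, so the minimum is zero. The minimal non-empty zeros of $e$ are disjoint, and by transitivity they cover all the indices. Every zero is a union of these, so the complement of a zero is again a zero.

Thus, if $e(I)=0$, there is a projection of $\CC^k$ that fixes $\alpha^{(i)}$ for $i\in I$ and kills the other conjugates. Now the space of matrices having every $\alpha^{(i)}$ as a left eigenvector is defined over $\QQ$, and its rational points act by multipliers of $\MM$. So the eigenvalues of any such matrix are constant on fibres. We conclude that $e(I)\ge1/n$ unless $I$ is a union of fibres.

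Order the indices so that the numbers $a_i=\log A_i$ increase. Let $i_1,\ldots,i_k$ be the indices $i$ at which the span of $\alpha^{(1)},\ldots,\alpha^{(i)}$ grows. Partial summation gives
\[
\sum_{j=1}^ka_{i_j}-\frac kn\sum_{i=1}^na_i=-\sum_{i=1}^{n-1}e(\{1,\ldots,i\})(a_{i+1}-a_i).
\]
If $\{1,\ldots,i\}$ is a union of fibres, then $a_{i+1}-a_i=O(1)$ since the $A_i$ are balanced. So the right side is at most $-(a_n-a_1)/n+O(1)$, which is \eqref{greedy}. For the volume, replace each $\alpha^{(i_j)}$ by its real or imaginary part in such a way that the $k$ vectors stay independent.
\end{proof}

We recall the Subspace Theorem \cite[Chapter VI]{schmidtbook}. Given $k\ge2$ independent linear forms in $k$ variables with complex algebraic coefficients, and $\varepsilon>0$, the non-zero integer points at which their product is $O(|x|^{-\varepsilon})$ lie in finitely many proper rational subspaces. Call a non-zero $x\in\ZZ^k$ balanced if the numbers $|\alpha^{(i)}x|$ are.

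\begin{lemma}\label{principal}
Let $T\ge2$. If $k\ge2$, the balanced $x$ with $|F(x)|\le T$ and $|x|>T^{4n}$ lie in finitely many proper rational subspaces, independent of $T$. For any $k\ge1$, the number of ideals $(\alpha x)$ with $x\in\ZZ^k$ and $0<|F(x)|\le T$ is $O(T^{k/n+\varepsilon})$.
\end{lemma}

\begin{proof}
For $x$ as in the first claim, Lemma \ref{boxes} gives
\[
\prod_{j=1}^k|\alpha^{(i_j)}x|\ll T^2|x|^{-1/n}\le|x|^{-1/(2n)},
\]
and the Subspace Theorem applies.

The second claim is clear for $k=1$, and we use induction. By Dirichlet's unit theorem for the order $\{\lambda\in K_0:\lambda\MM\subseteq\MM\}$, every ideal in question has a balanced generator. Generators with $|x|>T^{4n}$ lie in finitely many modules of smaller rank, to which the induction hypothesis applies. For the others, each $|\alpha^{(i)}x|$ lies between $T^{-O(1)}$ and $T^{O(1)}$, as their product is at least $1$. Rounding these numbers up to powers of $2$ places $x$ in one of $O((\log T)^n)$ boxes. By Lemma \ref{boxes} and \eqref{points}, each box contains $O(T^{k/n})$ integer points.
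\end{proof}

\subsection{Proof of Theorem \ref{limitlaw}}

Let $\MM$ be primitive again. Up to a null set, $\mathcal R_t$ is covered by the boxes with $A_i=2^{\nu_i}$, where $\nu\in\ZZ^n$ and $\sum\nu_i\le O(1)$. By Lemma \ref{boxes}, their volumes decay geometrically in both $-\sum\nu_i$ and $\max\nu_i-\min\nu_i$. So $\mathcal R_t$ has finite volume.

Fix a large number $B$ and put $R=\exp(L^{c/2})$. We divide $\mathcal R_t$ into three parts, and consider the ideals of norm at most $Q$.

\emph{The part with $|x|>R$.} We show that $o(Q)$ of the lattices $[\Lambda_\fq]$ meet this part. By \eqref{indexcount}, we may assume that $d(\fq)\ge QR^{-1/2}$. Then $\Lambda_\fq$ contains a point $x$ with
\[
|F(x)|\le T:=tQ^{n/k},\qquad|x|\ge R^{1/2}Q^{1/k}.
\]
The points with $|x|>T^{4n}$ lie in finitely many modules of smaller rank, by the first part of Lemma \ref{principal}. By the second part, they generate $O(Q^{1-1/k+\varepsilon})$ ideals, each of which has $O(Q^\varepsilon)$ divisors $\fq$. The other points lie in $O(L^n)$ boxes as above. In each box we have $\max A_i\gg R^{1/2}Q^{1/k}$ and $\min A_i\ll Q^{1/k}$, so its volume is $O(QR^{-1/(2n)})$. By Lemma \ref{divisors}, these boxes together account for $o(Q)$ ideals.

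\emph{The part with $B<|x|\le R$.} Taking a product of cutoff functions of $F(x)$ and of $|x|$, we obtain a function $\chi:\RR^k\to[0,1]$ with Lipschitz constant $R^{O(1)}$ that equals $1$ on this part and vanishes outside $\mathcal R_{2t}\cap\{B/2\le|x|\le2R\}$. Put $\varphi(\Lambda)=\max_{x\in\Lambda}\chi(x)$. Then $\Lip(\varphi)\le R^{O(1)}\le\exp(L^c)$. Siegel's theorem \cite{siegel} states that the mean number of non-zero lattice points in a measurable set is its volume, so
\[
\int_X\varphi\,d\mu\le\vol\big(\mathcal R_{2t}\cap\{|x|\ge B/2\}\big).
\]
By Theorem \ref{quant}, applied to $\varphi-\int\varphi$, this volume bounds the upper limit of the proportion of lattices meeting this part. It tends to zero as $B\to\infty$.

\emph{The part with $|x|\le B$.} This is a compact set whose boundary has volume zero. By Siegel's theorem, the number of points of $\Lambda$ in it is locally constant near almost every $\Lambda$. By Theorem \ref{main}, the distribution of this number over the lattices $[\Lambda_\fq]$ converges to its distribution under $\mu$.

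Letting first $Q\to\infty$ and then $B\to\infty$ completes the proof of Theorem \ref{limitlaw}.

\textbf{Remark.} Two questions are left open. Our argument needs $\fq$ to have several prime factors, and so says nothing about the lattices $\Lambda_\fp$ as $\fp$ runs over prime ideals. Also, when $\MM$ is not primitive we have shown only that equidistribution in $X$ fails. We expect the limiting measure in that case to be invariant under the special linear group of $\MM\otimes\RR$ over $K_0\otimes\RR$, but have not proved this.

\end{document}
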